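\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SO}{\mathrm{SO}(d)}
\newcommand{\en}{\mathrm{en}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
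\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Sharp rates and time scales in the linearization of viscoelastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast weak solutions of frame-indifferent Kelvin--Voigt viscoelastodynamics approach the linearized evolution, and for how long they stay close to it. For loads of size $\delta$ and a strain-gradient coefficient $\kappa$, the optimal rate is $\delta+\kappa^{3/4}$. If $\kappa$ is small enough, linearization at viscosity $\nu$ is valid on $(0,T)$ whenever $\delta\min\{T,1/\nu\}\to0$. At the critical scale, it is valid for a finite set of modes if and only if these are free of three-wave resonances.
\end{abstract}

\section{Introduction}

Consider a solid of unit density whose reference configuration is a bounded Lipschitz domain $\Omega\subset\R^d$, $d\in\{2,3\}$. If it is held at the boundary and loaded by a body force $\tilde f$, its deformation $y$ obeys
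\[
\partial_{tt}y-\dv\mathcal T=\tilde f\quad\text{in }(0,T)\times\Omega,\qquad y=\id\quad\text{on }(0,T)\times\partial\Omega .
\]
In the Kelvin--Voigt rheology the stress $\mathcal T$ has an elastic and a viscous part. By frame indifference \cite{Ant}, the viscous part may depend on the velocity only through $\partial_t(\nabla y^\top\nabla y)$. Weak solutions can be constructed if the stored energy contains a convex term of growth $p>d$ in $\nabla^2y$ \cite{BKS}.

For loads of size $\delta\ll1$ one writes $y=\id+\delta u_\delta$ and expects $u_\delta$ to be close to the solution $u$ of the linearized equations. This was justified in statics in \cite{DNP} and for quasistatic evolutions in \cite{FK,BFK}. Inertia was included by Bene\v sov\'a, Kampschulte and Kru\v z\'ik \cite[Theorem 7.8]{BKK}, whose work is our starting point. In their scaling the second-gradient term enters the equation for $u_\delta$ with the coefficient
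\[
\kappa=\delta^{p(1-\alpha)},\qquad 0<\alpha<\tfrac{p-1}{p(p-2)} .
\]
They pass to the limit by weak compactness, with the final time $T$ and the viscosity $\nu$ fixed. This gives no bound for the error, and it does not tell how large $T$, or how small $\nu$, may be in terms of $\delta$.

The aim of this paper is to answer both questions. We first show that the convergence is strong in the energy norm for every $\alpha\in(0,1)$, and uniform on $(0,\infty)$ if the viscosity is fixed. Under a growth condition on the stored energy, $\kappa$ may tend to zero arbitrarily fast or vanish.

We then find the optimal rate for smooth $u$. It depends on the second boundary condition that the fourth-order equation requires. With the natural condition the error is of order
\[
\delta+\kappa^{3/4},\qquad\text{that is,}\qquad \delta^{\min\{1,\,3p(1-\alpha)/4\}} .
\]
The definition of weak solutions in \cite{BKK} leaves this condition unspecified, and in that larger class the optimal rate is $\delta^{(1-\alpha)/2}$. We prove matching lower bounds for every smooth domain and every material under consideration.

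The second question is specific to dynamics. Vibrations persist for a time
\[
\Theta:=\min\{T,1/\nu\},
\]
during which quadratic effects of size $\delta$ can accumulate. We prove that linearization is valid for all data of finite energy if $\delta\Theta\to0$. If $\delta\Theta$ is of order one, its validity for a finite set of modes is equivalent to the absence of resonances, and we exhibit a resonant body. The condition $\delta\Theta\to0$ is therefore sharp. The results are arranged as follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
regime & passage from (NL) to (L) & \\ \hline
$\Theta$ bounded & strong, uniform in time & Thm.~\ref{thm:strong}\\
$T,\nu$ fixed, natural solutions & optimal rate $\delta+\kappa^{3/4}$ & Thm.~\ref{thm:rate}\\
$T,\nu$ fixed, all weak solutions & optimal rate $\delta^{(1-\alpha)/2}$ & Thm.~\ref{thm:clamped}\\
$\delta\Theta\to0$ & strong, uniform in time & Thm.~\ref{thm:long}\\
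$\delta\Theta\sim1$ & valid if and only if nonresonant & Thm.~\ref{thm:critical}
\end{tabular}
\end{center}

Some restrictions remain. The exponent $3/4$ is proved for the strain and the velocity in general, but in the full energy norm only under a nondegeneracy condition. The last two lines of the table need the smallness condition (H) on $\kappa$ from Section~\ref{sec:long}. It covers the whole range of $\alpha$ in \cite{BKK} if $p\ge4$ and $\nu\ge c\delta$. We do not treat the time-discrete problems of \cite{BKK}.

Our main tool is the relative energy method \cite{Daf}. It has been used for weak--strong uniqueness in elastodynamics in \cite{DST,KS}; see \cite{AST} for rates in a strain-gradient model whose viscosity is linear. We combine it with test functions of the form $V\circ y$, an idea used in statics in \cite{Ball,MS}. The resulting estimate needs no Korn inequality with variable coefficients, and so it is uniform in $\kappa$ and $\nu$. The boundary layer behind Theorem~\ref{thm:clamped} is well known in linear strain-gradient elasticity, see e.g.\ \cite{LMS}. The correctors of Section~\ref{sec:long} follow the classical methods of averaging and normal forms \cite{Sch,Sha}.

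\section{Modeling and notion of solution}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$. We abbreviate $L^q(0,T;L^2(\Omega))$ to $L^qL^2$, and similarly for other spaces. A subscript $t$ denotes a time derivative. Limits are taken along a sequence $\delta\to0$, on which $\kappa\ge0$, $\nu\in[0,1]$ and $T\in(0,\infty]$ may depend. Constants do not depend on $\delta$.

\subsection{The rescaled problem}

For a displacement $u$ we set
\[
y=\id+\delta u,\qquad F=\nabla y,\qquad E=\tfrac1{2\delta}(F^\top F-\Id)=e(u)+\tfrac\delta2\nabla u^\top\nabla u,
\]
where $e(u)=\sym\nabla u$. The rescaled stored energy is
\[
\E_\delta(u)=\frac1{\delta^2}\int_\Omega W(F)+\kappa\Phi(u),\qquad \Phi(u)=\int_\Omega P_\delta(\nabla^2u),\qquad P_\delta(G)=\delta^{-p}P(\delta G),
\]
and the dissipation potential has the density $\frac\nu2E_t:\DD(F^\top F)E_t$. We also use the length $\ell=\kappa^{1/p}$. In terms of
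\[
\Sigma=\delta^{-1}DW(F),\qquad Z=\DD(F^\top F)E_t,\qquad \xi=DP_\delta(\nabla^2u),
\]
the equation of motion with $\tilde f=\delta f$ is
\begin{equation}\tag{NL}
u_{tt}-\dv(\Sigma+\nu FZ)+\kappa\dv\dv\xi=f .
\end{equation}
Let $\CC=D^2W(\Id)$, $\DD_0=\DD(\Id)$, $A=-\dv\CC\nabla$ and $B=-\dv\DD_0\nabla$. The linearized equation is
\begin{equation}\tag{L}
\LL_\nu u:=u_{tt}+Au+\nu Bu_t=f .
\end{equation}
In both problems $u=0$ on $\partial\Omega$, $u(0)=u_0$ and $u_t(0)=v_0$. The leading nonlinear elastic term in (NL) is $\delta Q(u,u)$, where
\[
Q(\phi,\psi)=-\tfrac12\dv D^3W(\Id)[\nabla\phi,\nabla\psi].
\]

\subsection{Assumptions on the potentials}

We make the following constitutive assumptions, as in \cite{BKK}. Let $p>d$.
\begin{itemize}
\item $W:\R^{d\times d}\to[0,\infty]$ is continuous, frame indifferent and $C^3$ near $\SO$, with $W(\Id)=0$ and $W\ge c\dist^2(\cdot,\SO)$. It is infinite exactly where $\det F\le0$, and $W(F)\ge(\det F)^{-pd/(p-d)}$ if $0<\det F\le1/2$.
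\item $P$ is convex, frame indifferent and $C^1$, with $c|G|^p\le P(G)\le C|G|^p$ and $|DP(G)|\le C|G|^{p-1}$.
\item $\DD$ is continuous and bounded, has the major and minor symmetries, and is uniformly positive definite on symmetric matrices.
\end{itemize}
Then $P_\delta$ satisfies the same bounds as $P$. The tensor $\CC$ vanishes on skew matrices and is positive definite on symmetric ones. Throughout, we assume \emph{one} of the following.
\begin{itemize}
\item[(S)] $\kappa=\delta^{p(1-\alpha)}$ for a fixed $\alpha\in(0,1)$.
\item[(G)] $\kappa\ge0$ tends to zero in an arbitrary way, and on $\{\det F>0\}$ the function $W$ is $C^1$ and satisfies
\begin{equation}\label{eq:growth}
|DW(F)F^\top|+|F|^4\le C(1+W(F)).
\end{equation}
\end{itemize}
Case (S) is the scaling of \cite{BKK} and involves no further condition on $W$. The bound on the Kirchhoff stress in \eqref{eq:growth} is Ball's condition \cite{Ball}, which is compatible with the blow-up of $W$ under compression.

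\subsection{Weak solutions}

Let $X=W^{2,p}(\Omega;\R^d)\cap W^{1,2}_0(\Omega;\R^d)$.

\begin{definition}[Weak solution to (NL)]
Let $u_0\in W^{1,2}_0$ with $\E_\delta(u_0)<\infty$, $v_0\in L^2$ and $f\in L^1L^2$. Let $u\in L^\infty W^{1,2}_0$ satisfy $u_t\in L^\infty L^2$ and $u(0)=u_0$. If $\kappa>0$ we require $u\in L^\infty X$. If $\nu>0$ we require $E(t)=E(0)+\int_0^tE_t$ with $E_t\in L^2L^2$. If both are positive we also require $u_t\in L^2W^{1,2}$. We call $u$ a \emph{weak solution} if
\begin{equation}\label{eq:energy}
\tfrac12\|u_t(s)\|^2+\E_\delta(u(s))+\nu\int_0^s(Z,E_t)\le\tfrac12\|v_0\|^2+\E_\delta(u_0)+\int_0^s(f,u_t)
\end{equation}
for almost all $s$, and
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_\Omega-u_t\cdot\varphi_t+(\Sigma+\nu FZ):\nabla\varphi+\kappa\,\xi:\nabla^2\varphi-f\cdot\varphi=(v_0,\varphi(0))
\end{equation}
for the following test functions with compact support in $[0,T)$.
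\begin{itemize}
\item If $\kappa>0$: all $\varphi\in L^\infty W^{2,p}_0$ with $\varphi_t\in L^\infty L^2$.
\item If $\kappa=0$: all $\varphi=V(t,y)$ with $V\in C^2_c([0,T)\times\R^d;\R^d)$ vanishing on $\partial\Omega$.
\end{itemize}
The solution is \emph{natural} if $\kappa=0$, or if $W_0^{2,p}$ can be replaced by $X$. It is \emph{clamped} if $u\in L^\infty W^{2,p}_0$.
\end{definition}

For $\kappa>0$, the Healey--Kr\"omer estimate \cite{HK} bounds $\det\nabla y$ from below by a positive constant that depends on bounds for $\|y\|_{W^{2,p}}$ and $\int(\det\nabla y)^{-pd/(p-d)}$. Hence $\Sigma$ is bounded, and by density it suffices to require \eqref{eq:weak} for $\varphi\in C_c^\infty([0,T)\times\Omega)$, as is done in \cite{BKK}.

\begin{remark}[Existence]
For $\kappa,\nu>0$, weak solutions are constructed by successive minimization in \cite{BKS} and \cite[Theorem 7.4]{BKK}. Minimizing over $X$ gives natural solutions. For $u_0\in W_0^{2,p}$, minimizing over $W_0^{2,p}$ gives clamped ones. Our results concern arbitrary weak solutions and do not use the construction. We make no claim about existence if $\kappa\nu=0$.
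\end{remark}

\begin{definition}[Well-prepared data]
Let $u_0\in W^{1,2}_0$, $v_0\in L^2$ and $f\in L^1(0,\infty;L^2)$. The data $(u_{0,\delta},v_{0,\delta},f_\delta)$ are \emph{well-prepared} with limit $(u_0,v_0,f)$ if
\[
\|\nabla(u_{0,\delta}-u_0)\|+\|v_{0,\delta}-v_0\|+\|f_\delta-f\|_{L^1L^2}\to0,\qquad \E_\delta(u_{0,\delta})\to\tfrac12\langle Au_0,u_0\rangle .
\]
We then write $u^\nu$ for the solution of (L) with data $(u_0,v_0,f)$ and viscosity $\nu$.
\end{definition}

Convergence of the initial energies is also required in \cite{FK} and \cite[Section 8]{BKK}, while the compactness argument of \cite[Theorem 7.8]{BKK} uses only their boundedness. It is automatic if $u_{0,\delta}=u_0\in X$.

For such data, \eqref{eq:energy} bounds $\|u_t\|$, $\E_\delta(u)$ and $\sqrt\nu\|E_t\|_{L^2L^2}$ uniformly in $\delta$ and in time. In case (S), since $\nabla u$ has mean zero, Morrey's and Korn's inequalities then give for small $\delta$
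\begin{equation}\label{eq:S}
\|F-\Id\|_\infty\le C\delta\|\nabla^2u\|_p\le C\delta^\alpha,\qquad \sqrt\nu\|\nabla u_t\|_{L^2L^2}\le C,\qquad \sqrt\nu\|E_t-e(u_t)\|_{L^2L^2}\le C\delta^\alpha .
\end{equation}
So in both cases \eqref{eq:growth} holds along the solution, with a constant that depends only on $W$.

We measure the distance from a solution $u_\delta$ of (NL), with strain $E_\delta$, to a motion $u$ by
\[
\err(u_\delta,u)=\|u_\delta-u\|_\en+\sqrt\nu\,\|\partial_tE_\delta-e(u_t)\|_{L^2L^2},\qquad \|w\|_\en=\esssup_{(0,T)}\big(\|\nabla w\|+\|w_t\|\big).
\]
In case (S), by \eqref{eq:S}, this also controls $\sqrt\nu\|\nabla\partial_t(u_\delta-u)\|_{L^2L^2}$ up to $C\delta^\alpha$. Residuals are measured by
\[
\|r\|_*=\inf\big\{\|g\|_{L^1L^2}+\|K\|_{L^\infty L^2}+\|K_t\|_{L^1L^2}:\ r=g+\dv K\big\}.
\]
The usual energy estimate for (L), with the term containing $K$ integrated by parts in time, reads
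\begin{equation}\label{eq:linear}
\|w\|_\en+\sqrt\nu\|\nabla w_t\|_{L^2L^2}\le C\big(\|\nabla w(0)\|+\|w_t(0)\|+\|\LL_\nu w\|_*\big).
\end{equation}
If $\LL_\nu w=0$, differentiating $\|w_t\|^2+\langle Aw,w\rangle+c\nu(w,w_t)$ with $c$ small shows that the energy decays at least like $Ce^{-c\nu t}$. All these constants are independent of $\nu$ and $T$.

\section{Auxiliary results}

\subsection{Properties of the elastic energy}

For $\det F>0$ write $W(F)=\hat W(\frac12(F^\top F-\Id))$. Fix $\eps_0>0$ so small that $W$ is $C^3$ on $\{\dist(F,\SO)\le2\eps_0\}$ and $\hat W$ is uniformly convex on a ball containing the corresponding strains. Let $u,\bar u\in W_0^{1,2}$ and $w=u-\bar u$, and mark quantities computed from $\bar u$ by a bar. We set
\[
W(F|\bar F)=W(F)-W(\bar F)-DW(\bar F):(F-\bar F),\qquad n=|\nabla w|^2+\delta^{-2}W(F)1_{\{|F-\Id|>\eps_0\}} .
\]

\begin{lemma}[Coercivity of the relative energy]\label{lem:coercive}
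There is $\eta_0\in(0,1/2)$ such that, if $\delta\|\nabla\bar u\|_\infty\le\eta_0$ and $\int W(F)<\infty$, then
\begin{equation}\label{eq:coercive}
c\int_\Omega n\le\delta^{-2}\int_\Omega W(F|\bar F)\le C\int_\Omega n .
\end{equation}
Wherever $F$ satisfies \eqref{eq:growth}, we also have
\begin{equation}\label{eq:stress}
\delta^2|\nabla w|^4\le Cn,\qquad \big|(\Sigma-\bar\Sigma)F^\top-D^2W(\bar F)[\nabla w]\bar F^\top\big|\le C\delta n .
\end{equation}
\end{lemma}

\begin{proof}
Where $|F-\Id|\le\eps_0$, the upper bound and \eqref{eq:stress} follow from Taylor's formula at $\bar F$. Elsewhere $1+|F|\le C\delta|\nabla w|$, and they follow by estimating each term separately.

For the lower bound, suppose first that $\dist(F,\SO)\le\eps_0$. Since $DW(\bar F)=\bar FD\hat W(\delta\bar E)$,
\[
W(F|\bar F)=\hat W(\delta E|\delta\bar E)+\tfrac{\delta^2}2D\hat W(\delta\bar E):\nabla w^\top\nabla w\ge c|F^\top F-\bar F^\top\bar F|^2-C\eta_0\delta^2|\nabla w|^2 .
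\]
By polar decomposition, $|F^\top F-\bar F^\top\bar F|\ge c\dist(F\bar F^{-1},\SO)$. If instead $\dist(F,\SO)>\eps_0$, then $W(F)\ge c(1+|F|^2)$, so $W(F|\bar F)\ge\frac12W(F)$ for small $\eta_0$. As $F\bar F^{-1}=\Id+\delta\nabla w\bar F^{-1}$, both cases give
\[
W(F|\bar F)\ge c\dist^2(\Id+\delta\nabla w,\SO)+\tfrac14W(F)1_{\{\dist(F,\SO)>\eps_0\}}-C\eta_0\delta^2|\nabla w|^2 .
\]
The rigidity estimate \cite[Theorem 3.1]{FJM} bounds the $L^2$-distance of $\Id+\delta\nabla w$ to some constant rotation by $C\|\dist(\Id+\delta\nabla w,\SO)\|$. The distance to the mean value $\Id$, which is $\delta\|\nabla w\|$, is not larger. So the last term is absorbed after integration. Finally, $W(F)\le C\le C\delta^2|\nabla w|^2$ where $\dist(F,\SO)\le\eps_0<|F-\Id|$.
\end{proof}

Taking $\bar u=0$ shows that $\|\nabla u\|^2\le C\E_\delta(u)$. The next lemma shows that the quadratic term is present for every material.

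\begin{lemma}[Nontriviality of the quadratic term]\label{lem:Q}
For every $x_0\in\Omega$ there is a polynomial $\zeta$ with $Q(\zeta,\zeta)(x_0)\ne0$.
\end{lemma}

\begin{proof}
Let $J$ be skew. Differentiating the identity $D^2W(e^{tJ})[e^{tJ}H,e^{tJ}H]=\CC H:H$ gives
\[
D^3W(\Id)[J,H,H]=-2\,\CC H:JH .
\]
Suppose that this vanishes for all $J$ and all $H=a\otimes b$. Then $\gamma(a,b)=\CC(a\otimes b):(a\otimes b)$ is invariant under rotations of $a$. Being symmetric in $a$ and $b$, it equals $\gamma_0|a|^2|b|^2$. For $H=e_1\otimes e_1+e_2\otimes e_2$, the parallelogram law yields
\[
\CC H:H=2\gamma(e_1,e_1)+2\gamma(e_2,e_2)-\gamma(e_1+e_2,e_1-e_2)=0,
\]
a contradiction. Hence $D^3W(\Id)[J,a\otimes b,a\otimes b]\neq0$ for some $J,a,b$. This number equals $-a\cdot Q(\zeta,\zeta)(x_0)$ for $\zeta(x)=Jx+\frac12(b\cdot(x-x_0))^2a$.
\end{proof}

\subsection{Properties of the second-gradient term}

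\begin{lemma}[Composition with the deformation]\label{lem:comp}
Let $\kappa>0$, let $u\in X$ have finite energy and let $V\in C^2_c(\R^d;\R^d)$. Then
\[
\|\nabla^2(V\circ y)\|_p\le C\|(\nabla^2V)\circ y\|_p+C\delta\|V\|_{C^2}\|\nabla^2u\|_p .
\]
\end{lemma}

\begin{proof}
We have $|\nabla^2(V\circ y)|\le C|(\nabla^2V)\circ y|(1+|\delta\nabla u|^2)+C\delta\|\nabla V\|_\infty|\nabla^2u|$. Since $\det\nabla y>0$ everywhere, $y$ is open, so $|y|$ is maximal on $\partial\Omega$. Hence $\|\delta u\|_\infty\le C$. The Gagliardo--Nirenberg inequality gives $\|\delta\nabla u\|_{2p}^2\le C\|\delta u\|_\infty\|\delta u\|_{W^{2,p}}\le C\delta\|\nabla^2u\|_p$.
\end{proof}

The exponent $3/4$ comes from the following lemma. It needs neither strict convexity nor second derivatives of $P$. We write $\varrho=\dist(\cdot,\partial\Omega)$.

\begin{lemma}[Quantified lower semicontinuity]\label{lem:lsc}
Let $\partial\Omega$ be smooth and $\|\bar u\|_{C^4(\bar\Omega)}\le M$. There are $\Lambda\ge1$ and $c,C>0$, depending on $M$, such that for all $u\in W^{2,p}$ and $r\in(0,1]$
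\[
\Phi(u)-\Phi(\bar u)\ge c\,q(u)-Cr-Cr^{-1/2}\|\nabla(u-\bar u)\|,\qquad q(u):=\int_{\{|\nabla^2u|>\Lambda\}}|\nabla^2u|^p .
\]
\end{lemma}

\begin{proof}
Let $G=\nabla^2u$ and $\bar G=\nabla^2\bar u$, and let $P^r$ be a mollification of $P_\delta$ at scale $r$. On bounded sets, $|P^r-P_\delta|\le Cr$, $|DP^r|\le C$ and $0\le D^2P^r\le C/r$. Thus $\bar\xi=DP^r(\bar G)$ is bounded, and
\[
\|\nabla\bar\xi\|^2\le\frac Cr\sum_k(\partial_k\bar\xi,\partial_k\bar G)\le\frac Cr,
\]
where the last step is an integration by parts. Let $\chi\in C_c^\infty(\Omega;[0,1])$ equal $1$ on $\{\varrho\ge r\}$, with $|\nabla\chi|\le C/r$. For $\Lambda$ large,
\[
P_\delta(G)-P_\delta(\bar G)\ge\chi\bar\xi:(G-\bar G)+c|G|^p1_{\{|G|>\Lambda\}}-Cr-C(1-\chi).
\]
Indeed, this follows from coercivity if $|G|>\Lambda$, and from the convexity of $P^r$ otherwise. Integrate over $\Omega$, integrate the first term on the right by parts, and use $\|\nabla(\chi\bar\xi)\|\le Cr^{-1/2}$.
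\end{proof}

\section{A relative energy estimate}

Let $u$ be a weak solution along which \eqref{eq:growth} holds. A \emph{comparison motion} is a function $\bar u\in C^3([0,T)\times\R^d;\R^d)$ that vanishes on $\partial\Omega$ and outside a ball. If $u$ is not natural, we require $\bar u$ to vanish outside a compact subset of $\Omega$. On smooth domains, functions given on $\bar\Omega$ are extended by a fixed linear extension operator. We put
\[
m(t)=\|\bar u_t(t)\|_{C^2}+\|\bar u_{tt}(t)\|_{C^1}
\]
and assume, for some $\Gamma>0$,
\begin{equation}\label{eq:small}
\delta\big(\|\bar u(t)\|_{C^2}+m(t)\big)\le\eta_0\quad\text{for all }t,\qquad \delta\int_0^Tm\le\Gamma .
\end{equation}
Then $\bar y(t)$ is a diffeomorphism of $\R^d$. The Eulerian velocity $V=\bar u_t\circ\bar y^{-1}$ vanishes on $\partial\Omega$ and satisfies $V_t=\bar u_{tt}\circ\bar y^{-1}-\delta(\nabla V)V$. Hence $\|V\|_{C^2}+\|V_t\|_{C^1}\le Cm$. We define
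\[
\varphi=V(t,y),\qquad \HH=\tfrac12\|u_t-\varphi\|^2+\delta^{-2}\int_\Omega W(F|\bar F)+\kappa\Phi(u),
\]
where $\HH(0)$ is computed from the initial data. Let $w=u-\bar u$ and $\beta=\varphi-\bar u_t=V(t,y)-V(t,\bar y)$. By the chain rule,
\begin{equation}\label{eq:beta}
|\beta|\le C\delta m|w|,\qquad|\nabla\beta|\le C\delta m(|w|+|\nabla w|),\qquad|\beta_t|\le C\delta m(|w|+|w_t|).
\end{equation}
By Lemma~\ref{lem:coercive}, $\HH$ is therefore comparable to $\|w_t\|^2+\int n+\kappa\|\nabla^2u\|_p^p$.

As an exception to the bar convention we set $\bar Z=\DD_0\bar E_t$. The residual of $\bar u$ is
\begin{gather*}
r=\bar u_{tt}-\dv(\bar\Sigma+\nu\bar F\bar Z)-f=\LL_\nu\bar u-f-\dv N,\\
N=\bar\Sigma-\CC\nabla\bar u+\nu(\bar F\bar Z-\DD_0\nabla\bar u_t).
\end{gather*}
If $|\nabla\bar u|+|\nabla\bar u_t|\le M$, then
\begin{equation}\label{eq:N}
|N|\le C_M\delta,\qquad|N_t|+|\bar E_t-e(\bar u_t)|\le C_M\delta\big(|\nabla\bar u_t|+|\nabla\bar u_{tt}|\big).
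\end{equation}

\begin{proposition}[Stability]\label{prop:stab}
Assume \eqref{eq:small}. Then
\[
\esssup_{(0,T)}\HH+\nu\|E_t-\bar E_t\|_{L^2L^2}^2\le C_\Gamma\big(\HH(0)+\|r\|_*^2+\mathcal D+\mathcal P\big),
\]
where $C_\Gamma$ depends only on $\Gamma$, $\Omega$ and the potentials, and
\[
\mathcal D=\nu\big\|(\DD(F^\top F)-\DD_0)\bar E_t\big\|^2_{L^2L^2},\qquad
\mathcal P=\min\Big\{\kappa\int_0^T\mu\|\nabla^2u\|_p^{p-1},\ \Big(\ell\int_0^T\mu\Big)^p\Big\},
\]
with $\mu(t)=\|(\nabla^2V)(t,y(t))\|_p\le Cm(t)$.
\end{proposition}

\begin{proof}
\emph{Step 1 (the relative energy inequality):} For almost every $s$, write $[\,\cdot\,]$ for the increment between $0$ and $s$, and $\iint$ for the integral over $(0,s)\times\Omega$. After a cut-off in time, $\varphi$ is admissible in \eqref{eq:weak}. In the non-natural case this holds because $\varphi(t)$ has compact support in $\Omega$. Combining \eqref{eq:weak} with \eqref{eq:energy} and $\partial_t(\delta^{-2}W(\bar F))=\bar\Sigma:\nabla\bar u_t$ gives
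\begin{align*}
[\HH]\le{}&\iint(f-\varphi_t)\cdot(u_t-\varphi)+\Sigma:\nabla\varphi-\bar\Sigma:\nabla\bar u_t\\
&+\iint\big(\kappa\,\xi:\nabla^2\varphi-\nu Z:(E_t-Y)\big)-[(\bar\Sigma,\nabla w)],
\end{align*}
where $Y=\sym(F^\top\nabla\varphi)$. Let $r=g+\dv K$ and $\Xi=\bar\Sigma+\nu\bar F\bar Z+K$. Then $f-\varphi_t=-\dv\Xi-g-\beta_t$ and $u_t-\varphi=w_t-\beta$. On $(0,s)$ both $\dv\Xi$ and $\Xi_t$ lie in $L^1L^2$, and $w$ is weakly continuous in $W_0^{1,2}$. Mollifying $w$ in time therefore shows
\[
-\iint\dv\Xi\cdot(w_t-\beta)=[(\Xi,\nabla w)]-\iint(\Xi_t:\nabla w+\Xi:\nabla\beta).
\]
We obtain
\begin{equation}\label{eq:rei}
[\HH]\le I_1+I_2+I_3+I_4+I_5
\end{equation}
with
\begin{align*}
I_1&=-\iint\beta_t\cdot(u_t-\varphi),\qquad I_2=\iint(\Sigma-\bar\Sigma):\nabla\varphi-\bar\Sigma_t:\nabla w,\\
I_3&=\nu[(\bar F\bar Z,\nabla w)]-\nu\iint\big(Z:(E_t-Y)+(\bar F\bar Z)_t:\nabla w+\bar F\bar Z:\nabla\beta\big),\\
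I_4&=[(K,\nabla w)]-\iint\big(K_t:\nabla w+K:\nabla\beta+g\cdot(u_t-\varphi)\big),\qquad I_5=\kappa\iint\xi:\nabla^2\varphi .
\end{align*}

\emph{Step 2 (inertial and elastic terms):} Let $L=\nabla V(t,y)$ and $\bar L=\nabla V(t,\bar y)$. Then $\nabla\varphi=LF$, $\nabla\bar u_t=\bar L\bar F$ and $|L-\bar L|\le C\delta m|w|$. The integrand of $I_2$ equals
\[
\big((\Sigma-\bar\Sigma)F^\top-D^2W(\bar F)[\nabla w]\bar F^\top\big):L+D^2W(\bar F)[\nabla w]\bar F^\top:(L-\bar L).
\]
By \eqref{eq:stress} and \eqref{eq:beta}, $I_1+I_2\le C\int_0^s\delta m\HH$.

\emph{Step 3 (viscous term):} Let $R=\frac\delta2\nabla w^\top\nabla w$. We have the identities
\[
\sym(\bar F^\top\nabla w)=E-\bar E-R,\qquad Y=\bar E_t+\sym\big(\delta\nabla w^\top\nabla\bar u_t+\bar F^\top\nabla\beta+\delta\nabla w^\top\nabla\beta\big).
\]
Inserting them and integrating $\bar Z_t:(E-\bar E)$ by parts in time, we get
\[
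I_3=-\nu\iint(Z-\bar Z):(E_t-Y)-\nu[(\bar Z,R)]+\nu\iint\big(\bar Z_t:R+\delta\bar Z:\nabla w^\top\nabla\beta\big).
\]
Here $|\bar Z|+|\bar Z_t|\le Cm$. Since $Y-\bar E_t=\sym(F^\top LF-\bar F^\top\bar L\bar F)$,
\begin{equation}\label{eq:Y}
\|Y-\bar E_t\|\le C\delta m\big\||w|+|\nabla w|+\delta|\nabla w|^2\big\|\le C\delta m\HH^{1/2}
\end{equation}
by \eqref{eq:stress}. Moreover, $Z-\bar Z=\DD(F^\top F)(E_t-\bar E_t)+(\DD(F^\top F)-\DD_0)\bar E_t$. Young's inequality and $\delta m\le\eta_0$ give
\[
I_3\le-c\nu\iint|E_t-\bar E_t|^2+C\mathcal D+C\sup(\delta m)\,(\HH(s)+\HH(0))+C\int_0^s\delta m\HH .
\]

\emph{Step 4 (conclusion):} Let $H=\esssup\HH$, which is finite. By \eqref{eq:beta}, $I_4\le C(1+\Gamma)\|r\|_*H^{1/2}$ for a nearly optimal choice of $g$ and $K$. By Lemma~\ref{lem:comp},
\[
I_5\le C\kappa\int_0^s\mu\|\nabla^2u\|_p^{p-1}+C\int_0^s\delta m\HH,\qquad\text{and}\qquad\kappa\|\nabla^2u\|_p^{p-1}\le C\ell H^{1-1/p}.
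\]
We decrease $\eta_0$ to absorb the term with $\HH(s)$ and apply Gronwall's lemma. The powers of $H$ are then absorbed by Young's inequality.
\end{proof}

\begin{corollary}\label{cor:stab}
Let $u_\delta$ be weak solutions with well-prepared data. Let $\bar u=\bar u_\delta$ be comparison motions such that, for small $\delta$,
\[
\|\bar u(t)\|_{C^2}+m(t)\le M,\qquad\nu\int_0^Tm\le M,\qquad\delta\int_0^Tm\le\Gamma,
\]
and suppose that $\mathcal P\to0$. Then, with $C_\Gamma$ independent of $M$,
\[
\limsup\err(u_\delta,\bar u)\le C_\Gamma\limsup\big(\|\nabla(u_0-\bar u(0))\|+\|v_0-\bar u_t(0)\|+\|\LL_\nu\bar u-f-\dv N\|_*\big).
\]
If $\delta\int_0^Tm\to0$, then
\begin{equation}\label{eq:approx}
\limsup\err(u_\delta,u^\nu)\le C\limsup\big(\|\nabla(u_0-\bar u(0))\|+\|v_0-\bar u_t(0)\|+\|\LL_\nu\bar u-f\|_*\big).
\end{equation}
\end{corollary}

\begin{proof}
By Taylor expansion of $W(\bar F)$ and $\bar\Sigma$, and by the convergence of the initial energies,
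\[
2\HH(0)=\|v_0-\bar u_t(0)\|^2+\langle A(u_0-\bar u(0)),u_0-\bar u(0)\rangle+o(1).
\]
We have $\|F-\Id\|\le C\delta$ uniformly in time, and $\DD$ is bounded and continuous. Hence
\[
\mathcal D\le CM^2\esssup\|\DD(F^\top F)-\DD_0\|^2\to0 .
\]
The first claim now follows from Proposition~\ref{prop:stab} and \eqref{eq:N}. For the second, take $\Gamma=1$, note that $\|\dv N\|_*\to0$ by \eqref{eq:N}, and apply \eqref{eq:linear} to $\bar u-u^\nu$.
\end{proof}

\section{Passing to the limit from (NL) with optimal rates}

\subsection{Strong convergence}

\begin{theorem}\label{thm:strong}
Let $\Theta=\min\{T,1/\nu\}$ stay bounded, and let $u_\delta$ be weak solutions to (NL) with well-prepared data. Then $\err(u_\delta,u^\nu)\to0$.
\end{theorem}

The theorem holds on Lipschitz domains. It includes $T=\infty$ at fixed viscosity, and $\nu\to0$ on bounded time intervals.

\begin{proof}
It suffices to argue along subsequences, so let $\nu\to\nu_0$. If $\nu_0>0$, put $T_*=\infty$. Otherwise let $T_*\ge1$ be a finite upper bound for $T$.

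Fix $\eps>0$. Cut off $f$ at a large time, solve (L) with viscosity $\nu_0$, and mollify the solution in time using only future values. This gives $U\in C^\infty([0,\infty);W_0^{1,2})$ with
\[
\|\nabla(u_0-U(0))\|+\|v_0-U_t(0)\|+\|\LL_{\nu_0}U-f\|_{L^1(0,\infty;L^2)}\le\eps .
\]
If $\nu_0>0$, then $U$ and all its time derivatives decay exponentially. Let $\bar u$ be the $W^{1,2}_0$-orthogonal projection of $U$ onto a finite-dimensional subspace of $C_c^\infty(\Omega;\R^d)$. By dominated convergence, we can choose the subspace so that $\|\bar u-U\|_{W^{2,1}(0,T_*;W^{1,2})}\le\eps$. Since
\[
\LL_\nu\bar u-\LL_{\nu_0}U=(\bar u-U)_{tt}-\dv\big(\CC\nabla(\bar u-U)+\DD_0\nabla(\nu\bar u_t-\nu_0U_t)\big),
\]
the right-hand side of \eqref{eq:approx} is at most $C\eps$. The function $m$ is independent of $\delta$, bounded, and integrable on $(0,T_*)$. Hence $\mathcal P\to0$ and Corollary~\ref{cor:stab} applies. Now let $\eps\to0$.
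\end{proof}

\subsection{The rate for natural solutions}

For the rest of this section, $\partial\Omega$ is smooth, $\nu=1$, $T<\infty$ is fixed, and $\DD$ is Lipschitz near $\Id$. We let $u\in C^4([0,T]\times\bar\Omega;\R^d)$ solve (L), and let $u_\delta$ be weak solutions to (NL) with the same data $(u_0,v_0,f)$. Constants may depend on $u$ and $T$. The quantities $F,E,\Sigma,Z,\xi$ refer to $u_\delta$. We write
\[
w=u_\delta-u,\qquad\mathbf d=\|\nabla w\|_{L^\infty L^2}+\|w_t\|_{L^2L^2}.
\]

\begin{theorem}[Optimal rate]\label{thm:rate}
Let the solutions $u_\delta$ be natural. For small $\delta$ the following holds.
\begin{enumerate}
\item[(i)] $\mathbf d\le C(\delta+\kappa^{3/4})$ and $\err(u_\delta,u)\le C(\delta+\kappa^{1/2})$.
\item[(ii)] If $P(G)=|G|^p$ and $\nabla^2u$ has no zero in $[0,T]\times\bar\Omega$, then $\err(u_\delta,u)\le C(\delta+\kappa^{3/4})$.
\item[(iii)] For every $\Omega$, $W$, $P$ and $\DD$ there is a smooth solution $u$ of (L) for which $\mathbf d\ge c(\delta+\kappa^{3/4})$.
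\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1 (a first bound):} Apply Proposition~\ref{prop:stab} to $u_\delta$ with $\bar u=u$. We have $\HH(0)=\kappa\Phi(u_0)$, $\|r\|_*\le C\delta$, $\mathcal D\le C\delta^2$ and $\mathcal P\le C\kappa$. Thus
\begin{equation}\label{eq:first}
\esssup\HH+\|E_t-\bar E_t\|^2_{L^2L^2}\le C(\delta^2+\kappa).
\end{equation}
This gives the second bound in (i). If $\kappa\le\delta^2$, it gives all of (i) and (ii).

In Steps 2--5 we assume $\kappa\ge\delta^2$. Then \eqref{eq:first} bounds $\|\nabla^2u_\delta\|_p$, and hence $\|\nabla u_\delta\|_\infty$. So $|E_t-\bar E_t-e(w_t)|\le C\delta(1+|\nabla w_t|)$, and Korn's inequality yields
\begin{equation}\label{eq:wt}
\|w_t\|_{L^\infty L^2}^2+\|\nabla w_t\|^2_{L^2L^2}\le C\kappa .
\end{equation}
With $N_\delta=\Sigma-\CC\nabla u_\delta+FZ-\DD_0\nabla\partial_tu_\delta$, the difference $w$ satisfies
\begin{equation}\label{eq:w}
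\LL_1w+\kappa\dv\dv\xi=\dv N_\delta,\qquad\|N_\delta\|_{L^2L^2}\le C\delta,
\end{equation}
with zero initial data and test functions in $X$. Put $\Delta=\delta^2+\kappa^{3/2}$ and $q=q(u_\delta(t))$. Note that $q\le C$.

\emph{Step 2 (the velocity):} Let $\Pi$ be the spectral projection of $B$ for the interval $[0,\kappa^{-1/2}]$, and set $h=\Pi w_t$. By \eqref{eq:wt},
\begin{equation}\label{eq:high}
\|B^{-1/2}(w_t-h)\|^2_{L^\infty L^2}+\|w_t-h\|^2_{L^2L^2}\le C\kappa^{3/2}.
\end{equation}
The range of $\Pi$ is a finite-dimensional space of smooth functions. So $h$ is absolutely continuous, and we may test \eqref{eq:w} with $\psi=B^{-1}h$:
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|B^{-1/2}h\|^2+\|h\|^2=-(\CC\nabla w+N_\delta,\nabla\psi)-\kappa(\xi,\nabla^2\psi).
\]
By elliptic regularity and $d\le3$,
\[
\|\nabla\psi\|\le C\|B^{-1/2}h\|,\qquad\|\nabla^2\psi\|\le C\|h\|,\qquad\|\nabla^2\psi\|_\infty\le C\|Bh\|\le C\kappa^{-1/4}\|\nabla w_t\| .
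\]
We split $\Omega$ according to whether $|\nabla^2u_\delta|\le\Lambda$. For every $\eps>0$ this gives
\[
\kappa|(\xi,\nabla^2\psi)|\le C\kappa\|h\|+C\kappa^{3/4}q\|\nabla w_t\|\le\tfrac12\|h\|^2+C\kappa^2+\eps\kappa q+C_\eps\kappa^{1/2}\|\nabla w_t\|^2 .
\]
Integrating in time and using \eqref{eq:wt} and \eqref{eq:high}, we find
\begin{equation}\label{eq:vel}
\|B^{-1/2}w_t(s)\|^2+\int_0^s\|w_t\|^2\le C\int_0^s\big(\|B^{-1/2}w_t\|^2+\|\nabla w\|^2\big)+2\eps\kappa\int_0^sq+C_\eps\Delta .
\end{equation}

\emph{Step 3 (the strain):} Test \eqref{eq:w} with $w$. By convexity, $(\xi,\nabla^2w)\ge\Phi(u_\delta)-\Phi(u)$. Also $|(w_t,w)|\le\|B^{-1/2}w_t\|^2+\frac14\langle Bw,w\rangle$. Therefore
\begin{equation}\label{eq:strain}
\tfrac14\langle Bw(s),w(s)\rangle+\kappa\int_0^s\big(\Phi(u_\delta)-\Phi(u)\big)\le\|B^{-1/2}w_t(s)\|^2+\int_0^s\|w_t\|^2+C\delta^2,
\end{equation}
where $\langle Aw,w\rangle$ was used to absorb $(N_\delta,\nabla w)$. Lemma~\ref{lem:lsc} with $r=\kappa^{1/2}$ gives
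\begin{equation}\label{eq:lsc}
\kappa\big(\Phi(u_\delta)-\Phi(u)\big)\ge c\kappa q-C\kappa^{3/2}-C\|\nabla w\|^2 .
\end{equation}
Add twice \eqref{eq:vel} to \eqref{eq:strain}, insert \eqref{eq:lsc}, and choose $\eps$ small. Gronwall's lemma yields $\mathbf d^2+\|B^{-1/2}w_t\|_{L^\infty L^2}^2\le C\Delta$, which proves (i). Returning to \eqref{eq:strain}, we also get
\begin{equation}\label{eq:Phi}
\kappa\int_0^s\big(\Phi(u_\delta)-\Phi(u)\big)\le C\Delta .
\end{equation}

\emph{Step 4 (proof of (ii)):} Let $\bar G=\nabla^2u$ and $\bar\xi=DP(\bar G)$. Since $|\bar G|$ is bounded above and away from zero, there is $k$ such that for all $G$
\[
\big(DP(G)-\bar\xi-D^2P(\bar G)[G-\bar G]\big):\bar G_t\le k\big(P(G)-P(\bar G)-\bar\xi:(G-\bar G)\big).
\]
So the $p$-coercive integrand $kP(G)-DP(G):\bar G_t$ lies above its tangent plane at $\bar G$, whose slope $k\bar\xi-\bar\xi_t$ is $C^1$. The proof of Lemma~\ref{lem:lsc} applies to this integrand and this slope, without mollification. Together with (i) and \eqref{eq:Phi}, it gives $\kappa\int_0^s(\xi-\bar\xi,\bar G_t)\le C\Delta$.

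We now return to \eqref{eq:rei}. As $V\in C^3$ and $\|y-\bar y\|_{W^{2,p}}\le C\delta$, we have $\|\nabla^2\beta\|_p\le C\delta$. Hence $I_5\le\kappa[\Phi(u)]+C\Delta$. Choosing $g=0$ and $K=-N$ gives $I_4\le C\delta\mathbf d$. By \eqref{eq:first},
\[
I_1+I_2+I_3\le-c\iint|E_t-\bar E_t|^2+C\delta^2+C\delta\kappa .
\]
Using \eqref{eq:lsc} at time $s$, we conclude that
\[
\HH(s)-\kappa\Phi(u_\delta(s))+c\iint|E_t-\bar E_t|^2\le C\Delta .
\]
By \eqref{eq:coercive}, \eqref{eq:beta} and \eqref{eq:N}, this proves (ii).

\emph{Step 5 (the lower bound $\kappa^{3/4}$):} By Lemma~\ref{lem:Q} there is $\zeta\in C^\infty(\bar\Omega;\R^d)$ with $Q(\zeta,\zeta)\not\equiv0$ and $\zeta=\frac12\varrho^2e_1$ near $\partial\Omega$. We take the stationary solution $u=\zeta$, with $f=A\zeta$. Let
\[
\psi=\tfrac12\big(\kappa-(\kappa^{1/2}-\varrho)_+^2\big)e_1\in X,\qquad\text{so that}\quad\|\psi\|_{W^{1,2}}\le C\kappa^{3/4}.
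\]
Outside the layer $\{\varrho<\kappa^{1/2}\}$ the function $\psi$ is constant. Inside it, $\zeta+\psi=\kappa^{1/2}\varrho\,e_1$, while $|\nabla^2\zeta|\ge1/2$. Thus $\Phi(\zeta+\psi)\le\Phi(\zeta)-c\kappa^{1/2}$. We use convexity and Lemma~\ref{lem:lsc}, with $r$ a small multiple of $\kappa^{1/2}$, to get
\[
\kappa(\xi,\nabla^2(w-\psi))\ge\kappa\big(\Phi(u_\delta)-\Phi(\zeta+\psi)\big)\ge c\kappa^{3/2}-C\kappa^{3/4}\mathbf d .
\]
Test \eqref{eq:w} with $\theta(t)(w-\psi)$, where $0\le\theta\in C_c^\infty(0,T)$ has integral one. Once the viscous term is integrated by parts in time, all terms without $\xi$ are bounded by $C(\mathbf d+\delta)(\mathbf d+\kappa^{3/4})$. If $\kappa^{3/4}\ge\delta$, then $\mathbf d\le C\kappa^{3/4}$ by (i), and we obtain $\kappa^{3/4}\le C(\mathbf d+\delta)$. This proves (iii) when $\kappa^{3/4}\ge k_0\delta$, for a sufficiently large $k_0$.

\emph{Step 6 (the lower bound $\delta$):} Now let $0\le\kappa^{3/4}\le k_0\delta$, so that the right-hand side of \eqref{eq:first} is $o(\delta)$. Choose $\psi\in C_c^\infty((0,T)\times\Omega;\R^d)$ with $\iint Q(\zeta,\zeta)\cdot\psi=1$, where integrals are now over $(0,T)\times\Omega$. We test \eqref{eq:weak} with $\varphi=\Psi(t,y)$, where $\Psi=\psi\circ\bar y^{-1}$. As in \eqref{eq:beta} and \eqref{eq:Y},
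\[
\|\varphi-\psi\|_{W^{1,2}}\le C\delta\mathbf d,\qquad\|\varphi_t\|\le C,\qquad\|\DD(F^\top F)(F^\top\nabla\varphi)-\DD_0\nabla\psi\|\le C\delta .
\]
The terms of \eqref{eq:weak} are estimated as follows.
\begin{itemize}
\item The inertial term is $O(\mathbf d)$, and $\iint f\cdot\varphi=\iint\CC\nabla\zeta:\nabla\psi+O(\mathbf d)$.
\item By \eqref{eq:stress}, $\iint\Sigma:\nabla\varphi=\iint\bar\Sigma:\nabla\psi+O(\mathbf d)+o(\delta)$.
\item Since $\bar E_t=0$, the viscous term is $-\iint(E-\bar E):\DD_0\nabla\psi_t+o(\delta)=O(\mathbf d)+o(\delta)$.
\item By Lemma~\ref{lem:comp}, the term with $\xi$ is bounded by $C(\kappa+\esssup\HH)=o(\delta)$.
\end{itemize}
Hence $\delta+o(\delta)=\iint(\bar\Sigma-\CC\nabla\zeta):\nabla\psi\le C\mathbf d+o(\delta)$, which completes the proof of (iii).
\end{proof}

\subsection{The rate for general weak solutions}

\begin{theorem}\label{thm:clamped}
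In case (S), arbitrary weak solutions satisfy $\err(u_\delta,u)\le C\delta^{(1-\alpha)/2}$ for small $\delta$. If they are clamped and $\nabla u\not\equiv0$ on $(0,T)\times\partial\Omega$, then $\|\nabla w\|_{L^\infty L^2}\ge c\,\delta^{(1-\alpha)/2}$.
\end{theorem}

The lower bound applies, for instance, to $u=tv_0$ with $\nabla v_0\not\equiv0$ on $\partial\Omega$.

\begin{proof}
Here $\ell=\delta^{1-\alpha}$. Let $\chi\in C_c^\infty(\Omega)$ equal $1$ on $\{\varrho\ge\ell\}$, with $|\nabla^j\chi|\le C\ell^{-j}$ for $j\le2$, and take $\bar u=\chi u$. For $j\le2$ we have $|\partial_t^ju|\le C\varrho$, and so
\[
\|\partial_t^j(\bar u-u)\|_{W^{1,2}}\le C\ell^{1/2},\qquad|\nabla\partial_t^j\bar u|\le C,\qquad|\nabla^2\partial_t^j\bar u|\le C\big(1+\ell^{-1}1_{\{\varrho<\ell\}}\big).
\]
As $\delta/\ell\to0$, condition \eqref{eq:small} holds with $\Gamma=1$. Moreover, $\HH(0)+\|r\|_*^2+\mathcal D\le C\ell$. By the chain rule, $|(\nabla^2V)\circ\bar y|\le C(1+\ell^{-1}1_{\{\varrho<\ell\}})$. By \eqref{eq:S}, the map $\bar y^{-1}\circ y$ moves each point $x$ by at most $\varrho(x)/2$. Hence $\mu\le C\ell^{1/p-1}$ and $\mathcal P\le C\ell$. Proposition~\ref{prop:stab} gives the upper bound, and also $\|\nabla^2w\|_p\le C\ell^{1/p-1}$.

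For clamped solutions, $\nabla w=-\nabla u$ on $\partial\Omega$. For almost all $t$ in some interval, the trace inequality in a layer of small width $r$ therefore gives
\[
c\le\|\nabla w\|_{L^1(\partial\Omega)}\le Cr^{-1/2}\|\nabla w\|+Cr^{1-1/p}\|\nabla^2w\|_p .
\]
Taking $r$ to be a small multiple of $\ell$ yields $\|\nabla w\|\ge c\ell^{1/2}$.
\end{proof}

\section{Passing to the limit on long time intervals}\label{sec:long}

In this section $\partial\Omega$ is smooth, and $u_\delta$ are natural weak solutions with well-prepared data. We allow $\Theta\to\infty$ and assume that
\begin{equation}\tag{H}
\ell\,\Theta\to0,\qquad\text{or}\qquad\text{(S) holds with }\ \alpha<\alpha_*:=\frac{4(p-1)}{6p+d(p-2)}\ \text{ and }\ \nu\ge c\delta .
\end{equation}
One has $\frac13<\alpha_*<\frac12$, and $\alpha_*\ge\frac{p-1}{p(p-2)}$ if $p\ge4$.

\subsection{The limit for \texorpdfstring{$\delta\Theta\to0$}{subcritical times}}

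\begin{lemma}[Damping of the hyperstress]\label{lem:virial}
Under (H), $\mathcal P\to0$ for all comparison motions with $m(t)\le Me^{-c\nu t}$.
\end{lemma}

\begin{proof}
Since $\int_0^Tm\le C\Theta$, the first case of (H) is clear. In the second case write $u=u_\delta$. By summing a geometric series, it suffices to show that $\kappa\int_I\|\nabla^2u\|_p^{p-1}\to0$, uniformly over intervals $I\subset(0,T)$ of length at most $1/\nu$.

Let $R\ge1$, let $\Pi$ be the spectral projection of $A$ for $[0,R^2]$, and put $h=u-\Pi u$. Then $\|h_t\|\le CR^{-1}\|\nabla u_t\|$. With $b=1+\frac d2-\frac dp$, Sobolev embedding, elliptic regularity and interpolation give
\[
\|\nabla^2\Pi u\|_p\le C\|\Pi u\|_{W^{1+b,2}}\le CR^b .
\]
Testing (NL) with $h$ on $I$ yields
\[
\int_I\langle Ah,h\rangle+\kappa(\xi,\nabla^2h)\le C+\int_I\|h_t\|^2-(\Sigma-\CC\nabla u+\nu FZ,\nabla h).
\]
We use $(\xi,\nabla^2h)\ge\Phi(u)-\Phi(\Pi u)$ and \eqref{eq:S}, which implies $\|\Sigma-\CC\nabla u\|\le C\delta^\alpha$. After absorbing $\nabla h$ on the left, we get
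\[
\kappa\int_I\Phi(u)\le C+\frac C\nu\big(R^{-2}+\kappa R^{bp}+\delta^{2\alpha}\big).
\]
Choose $R=\kappa^{-1/(bp+2)}$. By H\"older's inequality and $\nu\ge c\delta$,
\[
\kappa\int_I\|\nabla^2u\|_p^{p-1}\le C\delta^{1-\alpha-1/p}+C\delta^{-\alpha}\big(\kappa^{2/(bp+2)}+\delta^{2\alpha}\big)^{1-1/p}.
\]
Since $p>2$ and $\alpha<1/2$, this tends to zero provided that $2(1-\alpha)(p-1)>\alpha(bp+2)$. The last inequality is equivalent to $\alpha<\alpha_*$.
\end{proof}

We call $\omega>0$ a \emph{frequency} if $\omega^2$ is an eigenvalue of $A$. For a finite set $S$ of frequencies, let $Y_S\subset C^\infty(\bar\Omega;\R^d)$ be the sum of the corresponding eigenspaces, and let $\Pi$ be the $L^2$-projection onto $Y_S$. By $(A-\sigma^2)^{-1}$ we mean the inverse on the orthogonal complement of the kernel, extended by zero on the kernel.

In general $B$ does not preserve $Y_S$, so a corrector is needed. Define a linear map $\mathcal K$ on $Y_S$ by $\mathcal K\phi=-(A-\omega^2)^{-1}(1-\Pi)B\phi$ whenever $A\phi=\omega^2\phi$. Then $A\mathcal K-\mathcal KA=-(1-\Pi)B$ on $Y_S$. Given initial values in $Y_S$ and $g\in C_c^\infty((0,\infty);Y_S)$, define $U(t)\in Y_S$ and $\tilde u$ by
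\begin{equation}\label{eq:U}
U_{tt}+AU+\nu\Pi BU_t=g,\qquad\tilde u=U+\nu\mathcal KU_t .
\end{equation}
As for (L), $U$ and each of its time derivatives are bounded by $Ce^{-c\nu t}$, uniformly in $\nu$. A direct computation gives
\begin{equation}\label{eq:tilde}
\LL_\nu\tilde u-g=\nu\mathcal Kg_t+\nu^2(B\mathcal K-\mathcal K\Pi B)U_{tt},\qquad\text{hence}\qquad\|\LL_\nu\tilde u-g\|_*\le C\nu .
\end{equation}

\begin{theorem}\label{thm:long}
Assume (H). If $\delta\min\{T,1/\nu\}\to0$, then $\err(u_\delta,u^\nu)\to0$.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm:strong} we may assume $\Theta\to\infty$, so that $\nu\to0$. Given $\eps>0$, choose $S$ and data for \eqref{eq:U} within $\eps$ of $(u_0,v_0,f)$ in $W_0^{1,2}\times L^2\times L^1(0,\infty;L^2)$. For $\bar u=\tilde u$ we have $m\le C_\eps e^{-c\nu t}$. Thus $\nu\int m\le C_\eps$ and $\delta\int m\le C_\eps\delta\Theta\to0$, and $\mathcal P\to0$ by Lemma~\ref{lem:virial}. Now \eqref{eq:approx} and \eqref{eq:tilde} give $\limsup\err(u_\delta,u^\nu)\le C\eps$, with $C$ independent of $\eps$.
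\end{proof}

\subsection{The critical scale}

\begin{definition}[Resonance]
A set $S$ of frequencies is \emph{resonant} if there are eigenfunctions $\phi_1,\phi_2,\phi_3$ of $A$, with frequencies $\omega_1,\omega_2\in S$ and $\omega_3=|\omega_1\pm\omega_2|$, such that
\[
\int_\Omega D^3W(\Id)[\nabla\phi_1,\nabla\phi_2,\nabla\phi_3]\neq0 .
\]
\end{definition}

For example, $\{\omega\}$ is not resonant if $2\omega$ is not a frequency.

\begin{theorem}\label{thm:critical}
Assume (H) and $c_0\le\delta\min\{T,1/\nu\}\le1/c_0$ for some $c_0\in(0,1]$. Let $S$ be a finite set of frequencies and let $f=0$.
\begin{enumerate}
\item[(i)] If $S$ is not resonant, then $\err(u_\delta,u^\nu)\to0$ whenever $u_0,v_0\in Y_S$.
\item[(ii)] If $S$ is resonant, there are $u_0,v_0\in Y_S$ such that $\liminf\|u_\delta-u^\nu\|_\en>0$ for every family of natural solutions whose data are well-prepared with this limit.
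\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1 (the quadratic corrector):} Note that $\nu\le\delta/c_0$. For $\mathbf x\in Y_S\times Y_S$, let $U^0$ solve $U^0_{tt}+AU^0=0$ with initial values $\mathbf x$. Then
\[
Q(U^0,U^0)=\sum_\sigma e^{i\sigma t}Q_\sigma(\mathbf x),
\]
where $\sigma$ runs over the distinct numbers $\pm\omega_1\pm\omega_2$ with $\omega_1,\omega_2\in S$. Each $Q_\sigma$ is a quadratic map with smooth values, and $Q_{-\sigma}$ is its complex conjugate. Let $\Pi_\sigma$ be the projection onto $\ker(A-\sigma^2)$, so that $\Pi_0=0$. Define the real quadratic maps
\[
\mathcal B=-\sum_\sigma(A-\sigma^2)^{-1}Q_\sigma,\qquad\mathcal R=\sum_\sigma\Pi_\sigma Q_\sigma .
\]
Along $\mathbf x^0(t)=(U^0,U_t^0)$ we have $Q_\sigma(\mathbf x^0(t))=e^{i\sigma t}Q_\sigma(\mathbf x)$. Therefore
\begin{equation}\label{eq:normal}
(\partial_{tt}+A)\mathcal B(\mathbf x^0)=-Q(U^0,U^0)+\mathcal R(\mathbf x^0).
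\end{equation}

We also need to refine \eqref{eq:N}. Let $\bar u$ and $\hat U$ have uniformly bounded derivatives, and put $N'=N-\frac\delta2D^3W(\Id)[\nabla\hat U,\nabla\hat U]$. Then
\begin{equation}\label{eq:res}
\LL_\nu\bar u-\dv N=\LL_\nu\bar u+\delta Q(\hat U,\hat U)-\dv N' .
\end{equation}
Since $W$ is $C^3$ near $\Id$ and $\nu\to0$,
\begin{equation}\label{eq:Nprime}
|N'|\le C\delta,\qquad|N'_t|\le C\delta\big(|\nabla(\bar u-\hat U)||\nabla\hat U_t|+|\nabla(\bar u-\hat U)_t|\big)+o(\delta)\,m .
\end{equation}
Below, $U$ and $\tilde u$ are given by \eqref{eq:U} with initial values $(u_0,v_0)$ and $g=0$. By \eqref{eq:linear} and \eqref{eq:tilde}, $\tilde u-u^\nu\to0$ in the norms of \eqref{eq:linear}.

\emph{Step 2 (the nonresonant case):} Here $\mathcal R=0$. Take $\bar u=\tilde u+\delta\mathcal B(U,U_t)$ and $\hat U=U$. The linear system for $(U,U_t)$ differs from the undamped one by a matrix of size $O(\nu)$. So \eqref{eq:normal} gives $\LL_\nu\mathcal B(U,U_t)=-Q(U,U)+O(\nu)e^{-c\nu t}$. Moreover, $\bar u-U$ and its derivatives are $O(\delta)e^{-c\nu t}$. By \eqref{eq:tilde}, \eqref{eq:res} and \eqref{eq:Nprime},
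\[
\|\LL_\nu\bar u-\dv N\|_*\le C\delta+o(\delta)\Theta\to0 .
\]
As $\delta\int m\le C$, Corollary~\ref{cor:stab} and Lemma~\ref{lem:virial} give $\err(u_\delta,\bar u)\to0$. This proves (i).

\emph{Step 3 (the resonant case):} Consider $U^0=a_1\phi_1\cos\omega_1t+a_2\phi_2\cos\omega_2t$, with initial values $\mathbf x=(u_0,v_0)$. The number $(Q_{\omega_3}(\mathbf x),\phi_3)$ is a polynomial in $a_1,a_2$. Its coefficient of $a_1a_2$ is $\frac12(Q(\phi_1,\phi_2),\phi_3)\neq0$. Fix real $a_1,a_2$ for which the polynomial does not vanish. Then
\[
U^1(t)=-\sum_{\sigma\ne0}\frac{e^{i\sigma t}}{2i\sigma}\Pi_\sigma Q_\sigma(\mathbf x)
\]
is a nonzero real solution of $U^1_{tt}+AU^1=0$, so its energy is a positive constant. By \eqref{eq:normal}, $z=\mathcal B(\mathbf x^0)+tU^1$ solves $z_{tt}+Az=-Q(U^0,U^0)$.

Let $0<s\le c_0$, and restrict all functions and norms to $(0,s/\delta)\subset(0,T)$. On this interval $\nu t\le s/c_0\le1$. Take $\bar u=\tilde u+\delta z$ and $\hat U=U^0$. The functions $U-U^0$ and $\delta z$ are bounded by $Cs+o(1)$ together with their derivatives, and hence so is $\bar u-U^0$. Here and below, constants are independent of $s$. Furthermore,
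\[
\LL_\nu\bar u+\delta Q(U^0,U^0)=\LL_\nu\tilde u+\nu\delta Bz_t .
\]
By \eqref{eq:tilde}, \eqref{eq:res} and \eqref{eq:Nprime}, it follows that $\|\LL_\nu\bar u-\dv N\|_*\le Cs^2+o(1)$. Since $m\le Ce^{-\nu t}$ on this interval, Corollary~\ref{cor:stab} and Lemma~\ref{lem:virial} yield $\|u_\delta-\bar u\|_\en\le Cs^2+o(1)$. On the other hand,
\[
\|\bar u-u^\nu\|_\en\ge\|\delta tU^1\|_\en-o(1)\ge cs-o(1).
\]
Thus $\liminf\|u_\delta-u^\nu\|_\en\ge cs-Cs^2$, which is positive for small $s$.
\end{proof}

It remains to show that resonances occur. In a ball with Poisson ratio $1/3$, a torsional mode drives a radial mode of exactly twice its frequency.

\begin{proposition}[A resonant body]
Let $\Omega$ be the unit ball of $\R^3$. There is an isotropic $W$, satisfying all our assumptions including \eqref{eq:growth}, for which a single frequency forms a resonant set. Consequently, in Theorem~\ref{thm:long} the condition $\delta\Theta\to0$ cannot be weakened to $\delta\Theta\le c_0$, however small $c_0>0$ is.
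\end{proposition}

\begin{proof}
For $\gamma\in\R$ and small symmetric $H$, let
\[
\hat W(H)=(\tr H)^2+|H|^2+\gamma\tr\big((\dev H)^3\big).
\]
Using a cut-off in $|F^\top F-\Id|$, join this to $|F|^4+(\det F)^{-3p/(p-3)}$ on $\{\det F>0\}$. The resulting $W$ is admissible, and $A=-\Delta-3\nabla\dv$, where $\Delta$ is now the Laplacian.

Let $g(r)>0$, with $r=|x|$, be the first Dirichlet eigenfunction of the Laplacian in the unit ball of $\R^5$, and let $k^2$ be its eigenvalue. Then $(r^4g')'=-k^2r^4g$. Hence $g'<0$ on $(0,1]$, and $-\Delta(gx_i)=k^2gx_i$ in $\Omega$. The field $\phi=g\,e_3\times x$ is divergence free, and $\psi=gx$ is a gradient. So $A\phi=k^2\phi$ and $A\psi=4k^2\psi$. With $\hat x=x/r$ we compute
\[
e(\phi)=g'\sym\big((e_3\times x)\otimes\hat x\big),\qquad\dev e(\psi)=rg'\big(\hat x\otimes\hat x-\tfrac13\Id\big).
\]
The integral $\int_\Omega D^3W(\Id)[\nabla\phi,\nabla\phi,\nabla\psi]$ is an affine function of $\gamma$ with slope
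\[
6\int_\Omega\tr\big(e(\phi)^2\dev e(\psi)\big)=\frac12\int_\Omega r\,(g')^3|e_3\times x|^2<0 .
\]
Thus $\{k\}$ is resonant for all values of $\gamma$ but one. The last assertion follows from Theorem~\ref{thm:critical}(ii).
\end{proof}

\end{document}
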